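\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{On the failure of the mean-field limit for the gravitational\\ Vlasov-Poisson system under a change of two particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ equal point masses in three dimensions which interact by Newton's force, in the mean-field scaling and without cut-off. For independent initial data the empirical measure is now known to follow the Vlasov-Poisson equation for a short time. We prove that this limit does not survive a change of two particles. In a typical sample, under a mild condition on the support of the initial density, two particles can be moved by $O(N^{-1/12})$ in phase space so that the solution is global and free of collisions, and \emph{all} $N$ particles have left any prescribed ball for good by the time $2N^{-3/4}$. The empirical measure can also be made to jump to any prescribed smaller density. It follows that Newtonian gravity does not propagate chaos in the sense of Kac, even for compactly supported laws with convergent kinetic and potential energies whose marginals of every order $o(N)$ are asymptotically independent in total variation. The proof combines a close triple approach with a topological shadowing argument for a chain of encounters which runs through the whole system.
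\end{abstract}

\section{Introduction}

This paper asks how robust the passage from Newton's equations to the Vlasov-Poisson system is once the cut-off in the force is removed. A state of $N$ particles is a point $X=(X_1,\dots,X_N)\in\R^{6N}$, where $X_i=(q_i,p_i)$ consists of a position and a velocity. It evolves by
\begin{equation}\label{Newton}
\dot q_i=p_i,\qquad \dot p_i=\frac1N\sum_{j\ne i}f(q_i-q_j),\qquad i\in\{1,\dots,N\}.
\end{equation}

\begin{definition}
The interaction force is Newton's force $f(q)=-q/|q|^3$, $q\in\R^3\setminus\{0\}$.
\end{definition}

The effective equation for the phase space density $k_t(q,p)$ is
\begin{equation}\label{Vlasov}
\partial_tk+p\cdot\nabla_qk+(f*\tilde k_t)\cdot\nabla_pk=0,\qquad \tilde k_t(q)=\int_{\R^3}k_t(q,p)\,dp .
\end{equation}

A derivation of \eqref{Vlasov} can be asked for in two forms. In the first, the initial data are exactly independent. In the second, which is Kac's propagation of chaos \cite{Kac}, they are only asymptotically independent, and one asks that this property persists. For Lipschitz forces both forms follow from one stability estimate, and a bounded number of particles has no influence on the limit.

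We show that for Newton's force the second form is false, even if the departure from independence concerns only two of the $N$ particles and is small for both of them.

\subsection{Previous results}

For Lipschitz forces the limit goes back to Braun and Hepp \cite{BH} and Dobrushin \cite{Dob}. It holds along every convergent sequence of initial configurations. Hauray and Jabin \cite{HJ1,HJ2} reached singularities $|q|^{-\alpha}$ with $\alpha<1$, under deterministic conditions on the spacing of the particles. For the repulsive Coulomb force, Kiessling \cite{Kie} obtained a result conditional on a bound for the microscopic forces, and Duerinckx and Serfaty \cite{Ser} proved a stability estimate around monokinetic solutions.

For the inverse square force, cut off at the radius $N^{-\beta}$, the probabilistic method of Boers and Pickl \cite{BP} gives the limit on arbitrary time intervals. The admissible range is $\beta<\frac13$ in the work of Lazarovici and Pickl \cite{LP}, $\beta<\frac7{18}$ in that of Grass \cite{Grass}, and $\beta<\frac5{12}$ in that of Feistl-Held and Pickl \cite{FP}. The last paper is our starting point. It sorts the particles by the violence of their encounters, and rests on the principle that a class of particles is harmless if it is small enough. Our result shows that without cut-off even a class of two particles need not be harmless.

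The cut-off has recently been removed in several cases. The duality method of Bresch, Duerinckx and Jabin \cite{BDJ} covers square integrable forces. Duerinckx and Jabin derived the Vlasov-Poisson equation in two dimensions \cite{DJ1} and treated $\alpha<9-\sqrt{51}$ in three \cite{DJ2}; see also Nam and Nguyen \cite{NN}. He and Lin proved the three-dimensional limit for short times, for the repulsive \cite{HL1} and for the attractive force \cite{HL2}. According to \cite{HL2}, for every probability density $k_0\in C_c^\infty(\R^6)$ there are $T_0,\gamma,C>0$ with the following property. If $X$ has the law $k_0^{\otimes N}$, then with probability at least $1-CN^{-\gamma}$ the solution of \eqref{Newton} exists on $[0,T_0]$, and its empirical measure stays within Wasserstein distance $CN^{-1/6}$ of $k_t$. We do not use this theorem, but it is the background against which ours should be read.

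Our tools come from celestial mechanics. McGehee \cite{McG} discovered that a close triple approach can eject a body with arbitrarily large speed, a fact which also drives Xia's non-collision singularities \cite{Xia}. The isosceles problem was studied in McGehee's coordinates by Devaney \cite{Dev} and Moeckel \cite{Moe}, among others. Lemma \ref{three} below belongs to this theory, and we prove it only to have the exact statement needed for equal masses. That chains of elastic collisions are shadowed by true orbits is Poincar\'e's idea of solutions of the second species; see Bolotin and MacKay \cite{BM}, Bolotin \cite{Bol}, and F\'ejoz, Knauf and Montgomery \cite{FKM}. Our degree argument is a form of the method of covering relations \cite{ZG}. Tours with restricted angles were considered by Fekete and Woeginger \cite{FW}. The new point is that these mechanisms can be set off inside a \emph{given} typical configuration by moving two particles, and can be made to reach all the others.

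\subsection{The Newtonian and the effective dynamics}

\begin{definition}
If the positions in $X\in\R^{6N}$ are distinct, the \emph{solution starting at $X$} is the maximal classical solution of \eqref{Newton} with this initial value. Collisions are never regularized: on the interval of existence all positions are distinct.
\end{definition}

For $k_0\in C^1_c(\R^6)$, $k_0\geq 0$, equation \eqref{Vlasov} has a global classical solution whose support is bounded on bounded time intervals \cite{Pfa}. The mean-field limit asserts that the empirical measure $\frac1N\sum_i\delta_{(q_i(t),p_i(t))}$ is close to $k_t$. We compare finite measures in the distance
\[
d_{BL}(\nu,\nu')=\sup\Big\{\int\phi\,d(\nu-\nu'):\ |\phi|\le1,\ \operatorname{Lip}\phi\le1\Big\}.
\]

\begin{definition}
A state $X'$ is an \emph{$\varepsilon$-modification} of $X$ if $X_i'=X_i$ for all labels but two, and $|X'_i-X_i|<\varepsilon$ for these two.
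\end{definition}

\section{On the instability of the mean-field limit}

From now on $\PP=k_0^{\otimes N}$, and $t_N=N^{-3/4}$. The letters $c$ and $C$ stand for positive constants whose values may change. In the theorems, $C$ does not depend on $N$, $X$ or $M$.

\begin{theorem}\label{main}
Let $k_0$ be a continuous probability density with compact support, such that the open set $\{\tilde k_0>0\}\subset\R^3$ is of class $C^1$. There are $C>0$ and events $\mathcal A_N$ with $\PP(\mathcal A_N)\to1$ for which the following holds. For every $X\in\mathcal A_N$ and every $M>0$ there is a $CN^{-1/12}$-modification $X'$ of $X$ such that the solution starting at $X'$ exists for all $t\ge0$ and satisfies
\begin{equation}\label{escape}
|q_i(t)|\ge M(1+t)\qquad\text{for all } i\in\{1,\dots,N\}\text{ and all }t\ge2t_N .
\end{equation}
The mutual distances in $X'$ exceed $C^{-1}N^{-5/6}$. Global existence and \eqref{escape} hold for all initial data in a neighbourhood of $X'$.
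\end{theorem}

Without any condition on the support, one can choose which part of the mass is to disappear.

\begin{theorem}\label{jump}
Let $k_0$ be a continuous probability density with compact support, let $\bar k$ be continuous with $0\le\bar k\le k_0$, and let $\delta>0$. There are $C>0$ and events $\mathcal A_N$ with $\PP(\mathcal A_N)\to1$ for which the following holds. For every $X\in\mathcal A_N$ and every $M>0$ there are a $CN^{-1/12}$-modification $X'$ of $X$ and a set $S$ of labels, such that the solution starting at $X'$ exists on $[0,2t_N]$ and
\[
|q_i(2t_N)|\ge M\quad\text{for } i\in S,\qquad
d_{BL}\Big(\frac1N\sum_{i\notin S}\delta_{(q_i(2t_N),p_i(2t_N))},\ \bar k\Big)\le\delta .
\]
\end{theorem}

Thus the exceptional set of \cite{HL2}, although its probability is polynomially small, can be reached from a typical configuration by a small change of two particles. The modified data have bounded positions and velocities, and their kinetic and potential energies per particle differ from the original ones by $o(1)$. No condition on the initial data which holds for typical samples and tolerates such a change can imply the mean-field limit. The consequence for Kac's notion of chaos is drawn in Section \ref{chaos}.

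\begin{remark*}
The theorems do not decide whether the limit holds for exactly independent data beyond the time interval of \cite{HL1,HL2}. That problem remains open. Attraction is essential, since for the repulsive force conservation of energy excludes \eqref{escape} for large $M$. There is no conflict with \cite{FP}: with a cut-off at $N^{-\beta}$, $\beta<\frac12$, two particles exert a force of at most $2N^{2\beta-1}=o(1)$, whereas our solutions pass through far smaller distances.
\end{remark*}

\subsection{Heuristics for the construction}

We move two particles next to a third one, so that the three fall towards each other and narrowly miss a triple collision at the time $t_N$. Two of them come out as a tight binary. The binding energy is set free, and the third one, the \emph{projectile}, leaves with a speed $V$. This speed can be made arbitrarily large while $N$ is fixed and the initial data stay bounded.

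On the time scale $1/V$ all other particles are at rest, and gravity is felt only at distances of order
\begin{equation}\label{mu}
\mu=\frac1{NV^2}.
\end{equation}
We aim the projectile at one of these particles. A change of order $\mu$ in the impact parameter turns the projectile into any direction which makes an acute angle with the old one. So the two parameters spent on aiming are available again after the encounter, and can be used to aim at the next particle. Each particle which is hit recoils with a speed proportional to $V$.

It remains to find a route through all particles with acute turning angles. It exists because a large random set splits into $o(N)$ chains which are monotone with respect to narrow cones.

\subsection{Preliminary studies}

We begin with the three-body orbit which supplies the energy. Let $\mathbb E=\{y\in(\R^3)^3:y_1+y_2+y_3=0\}$ and $F_i(y)=\sum_{j\ne i}f(y_i-y_j)$, and let $\mathbf e=(0,0,1)$.

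\begin{lemma}\label{three}
There is a collision-free solution $Y:\R\to\mathbb E$ of $\ddot Y=F(Y)$ with the following properties.
\begin{itemize}
\item[(i)] As $t\to-\infty$, $|t|^{-2/3}Y(t)$ converges to a configuration $a$ of three distinct points, and $|\dot Y(t)|\le C|t|^{-1/3}$.
\item[(ii)] As $t\to+\infty$, $\dot Y_3\to\mathbf e$ and $\frac12|\dot Y_1-\dot Y_2|^2-2|Y_1-Y_2|^{-1}\to-\frac32$.
\item[(iii)] $|(Y_1-Y_2)\times(\dot Y_1-\dot Y_2)|$ is a constant $c_0>0$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: coordinates.} We use the invariant family
\[
Y_{1,2}=\pm\tfrac r2(\cos\psi,\sin\psi,0)-\tfrac z3\mathbf e,\qquad Y_3=\tfrac{2z}3\mathbf e .
\]
Here $c_0=r^2\dot\psi$ is conserved, and $\ddot z=-3z(z^2+r^2/4)^{-3/2}$. We take the energy to be zero:
\begin{equation}\label{zero}
\frac14\Big(\dot r^2+\frac{c_0^2}{r^2}\Big)+\frac13\dot z^2=\frac1r+\frac2{\sqrt{z^2+r^2/4}} .
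\end{equation}
The right side is at most $5/r$. So if $c_0\ne0$, then $r\ge c_0^2/20$, and the solution is global and collision-free.

Write $r=\sqrt2R\cos\theta$ and $z=\sqrt{3/2}\,R\sin\theta$. The right side of \eqref{zero} becomes $U(\theta)/R$, where
\[
U=\frac1y+\frac{2\sqrt2}{\sqrt{3-y^2}},\qquad y=\sqrt2\cos\theta .
\]
As a function of $y$, $U$ has a positive second derivative and takes its minimum $3$ at $y=1$. Hence the critical points of $U(\theta)$ are $0$ and $\pm\frac\pi4$. Moreover $U''(\frac\pi4)>0$ and $U(0)=5/\sqrt2$. Put
\[
v=R^{1/2}\dot R,\qquad w=R^{3/2}\dot\theta\cos\theta,\qquad \omega=\tfrac12c_0R^{-1/2},\qquad W=\big(U-\tfrac12v^2\big)\cos\theta,
\]
and let a prime denote $R^{3/2}\cos\theta\,\frac d{dt}$. The equations of motion become
\begin{equation}\label{McG}
\theta'=w,\qquad v'=W,\qquad w'=\partial_\theta(W\cos\theta)-\tfrac12vw\cos\theta,\qquad \omega'=-\tfrac12v\omega\cos\theta
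\end{equation}
on the invariant set $\mathcal M=\{w^2+\omega^2=2W\cos\theta,\ |\theta|\le\frac\pi2\}$. The function $W$ extends analytically across $\theta=\pm\frac\pi2$, where it equals $1/\sqrt2$. On $\mathcal M$ we have $W\ge0$, so that $v$ is nondecreasing and $v^2\le2U$.

The point $L$ with $\theta=\frac\pi4$, $v=-\sqrt6$, $w=\omega=0$ is a rest point. Near $L$ the variables $(\theta,w,\omega)$ are coordinates on $\mathcal M$, and the linearized equations are
\[
\theta'=w,\qquad w'=\tfrac12U''(\tfrac\pi4)(\theta-\tfrac\pi4)+\tfrac{\sqrt3}2w,\qquad \omega'=\tfrac{\sqrt3}2\omega .
\]
So $L$ is hyperbolic, and its unstable manifold is a surface transversal to $\{\omega=0\}$. Let $\gamma$ be the orbit in this surface on which $\omega=0$ and $\theta$ increases at first.

\emph{Step 2: three integrals.} Let
\[
I_1=\int_0^{\pi/4}\sqrt{U/3}\,d\theta,\qquad I_2=\int_{\pi/4}^{\pi/2}\sqrt{U/3}\,d\theta,\qquad I_3=\int_{\pi/4}^{\pi/2}\sqrt{(U-3)/2}\,d\theta .
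\]
We claim that
\begin{equation}\label{numbers}
1.8<I_1+I_2<2,\qquad I_3\ge\tfrac23 .
\end{equation}
First, $\frac\pi4\le I_1\le\frac\pi4\big(\frac5{3\sqrt2}\big)^{1/2}<0.86$. In the other two integrals $0<y\le1$ and $|d\theta|=(2-y^2)^{-1/2}dy$. The second term of $U$ is convex and increasing in $y$, which gives $y^{-1}+1+y\le U\le y^{-1}+2$. Therefore
\[
I_3\ge\frac12\int_0^1\frac{1-y}{\sqrt y}\,dy=\frac23,\qquad
I_2\ge\frac\pi4+\frac1{\sqrt2}\int_0^{1/3}\Big(\frac1{\sqrt{3y}}-1\Big)dy=\frac\pi4+\frac1{3\sqrt2}.
\]
For the upper bound substitute $y=s^2$, and use the Cauchy-Schwarz inequality together with $(2-s^4)^{-1}\le\frac12+\frac14s^4+\frac14s^8$:
\[
I_2^2\le\frac43\int_0^1(1+2s^2)\,ds\int_0^1\frac{ds}{2-s^4}\le\frac43\cdot\frac53\cdot\frac{26}{45}=\frac{104}{81}<1.14^2 .
\]
This proves \eqref{numbers}.

\emph{Step 3: $\gamma$ enters the open set $\mathcal O=\{v>\sqrt6,\ \theta<-\frac\pi4\}$.} As long as $|v|<\sqrt6$, the variable $w$ vanishes on $\gamma$ only at $\theta=\pm\frac\pi2$. There $w'=\mp1/\sqrt2$, so $\theta$ is reflected. If $s$ is the length of the path described by $\theta$, then
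\[
\frac{dv}{ds}=\frac12\sqrt{2U-v^2}.
\]
Along the path $\frac\pi4\to\frac\pi2\to-\frac\pi4$ the increase of $v$ is thus at most $\sqrt6(I_1+I_2)<2\sqrt6$. So $\gamma$ runs through this path and crosses $\theta=-\frac\pi4$ with $v<\sqrt6$.

Suppose that $\gamma$ does not enter $\mathcal O$. Then $\theta$ goes on to $-\frac\pi2$ and returns to $-\frac\pi4$, possibly in infinite time, and $|v|<\sqrt6$ on the way. On each of the pieces $\frac\pi4\to\frac\pi2$ and $-\frac\pi2\to-\frac\pi4$, $v$ increases by at least $I_3$. Hence $|v|\le\sqrt6-\frac23$ on the middle piece $\frac\pi2\to-\frac\pi2$. Writing $v=\sqrt6\sin\varphi$, we find
\[
\frac{d\varphi}{ds}=\frac12\Big(\frac{2U-v^2}{6-v^2}\Big)^{1/2}\ge\frac12\sqrt{U/3}.
\]
Integration over the middle piece gives $I_1+I_2\le2\arcsin\big(1-\frac2{3\sqrt6}\big)<1.7$. This contradicts \eqref{numbers}.

\emph{Step 4: the orbit.} Since $\mathcal O$ is open, the unstable manifold of $L$ also contains an orbit with $\omega>0$ which enters $\mathcal O$. It defines a solution with $c_0=1$. In the past $\omega\to0$, so $R\to\infty$. Furthermore $\theta\to\frac\pi4$ and $\frac d{dt}R^{3/2}=\frac32v\to-\frac32\sqrt6$. Then $\dot\psi=r^{-2}$ is integrable at $-\infty$, and (i) follows with the help of \eqref{zero}.

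After the orbit has entered $\mathcal O$ we have $v\ge v_*>\sqrt6$. Hence $R\to\infty$, and $v^2\le2U$ keeps $\theta$ below some $-\theta_*<-\frac\pi4$. We reflect $z$, so that eventually $z>0$ and $z$ is comparable to $R$. As $z$ is then concave, $\dot z$ decreases to a limit $u\ge0$.

Assume $u=0$. The function $\frac12\dot z^2-3/z$ is nondecreasing and tends to $0$. So $\dot z^2\le6/z$, and $R^{3/2}\le Ct$ for large $t$. The monotone function $v$ is therefore bounded, and the forward orbit of \eqref{McG} has a nonempty limit set on which $v$ is constant. On this invariant set $W=0$, hence $w=0$, hence $U'(\theta)=0$. This is impossible for $|\theta|\ge\theta_*$.

So $u>0$. By the scaling $Y\mapsto\lambda^{-2}Y(\lambda^3t)$ we arrange $u=\frac32$, and (ii) follows from \eqref{zero}.
\end{proof}

The next lemma describes a pair in a weak external field. Its first part will keep the binary intact, and its second part describes an encounter. For $v\ne0$ and $\beta\in v^\perp\setminus\{0\}$, let $u_v(\beta)$ be the vector obtained by rotating $v$ about $\beta$ through Rutherford's angle $\chi\in(0,\pi)$, where $\tan\frac\chi2=2/(|\beta||v|)$. The map $u_v$ is a diffeomorphism onto $\{u:|u|=|v|,\ u\ne\pm v\}$.

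\begin{lemma}\label{pair}
Let $\Delta''=2\mu f(\Delta)+g$, and put
\[
E=\tfrac12|\Delta'|^2-2\mu|\Delta|^{-1},\qquad \beta=\mu^{-1}\Delta\times\Delta' .
\]
\begin{itemize}
\item[a)] While $(E,|\beta|)$ lies in a fixed compact subset of $\R\times(0,\infty)$, we have $|\Delta'|\le C$ and $|\Delta|\ge c\mu$. If $E<0$ on this compact set, then also $|\Delta|\le C\mu$ and $|E'|+|\beta'|\le C|g|$.
\item[b)] Fix $v\ne0$. Let $\rho\to0$ and $\mu/\rho\to0$, and assume $|g|\le C\mu|\Delta|$. Suppose that at some time
\[
\Delta=-\rho\,v/|v|+o(\rho),\qquad \Delta'=v+o(1),\qquad \beta=\beta_*+o(1),
\]
with $\beta_*$ in a fixed compact subset of $v^\perp\setminus\{0\}$. Then $|\Delta|$ reaches $2\rho$ after a time $O(\rho)$ without a collision. At that moment $\Delta'=u_v(\beta_*)+o(1)$ and $\Delta=2\rho\,u_v(\beta_*)/|v|+o(\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) From $|\Delta||\Delta'|\ge\mu|\beta|$ we get $\frac12|\Delta'|^2\le E+2|\Delta'|/|\beta|$. This bounds $|\Delta'|$ from above, and then $|\Delta|/\mu$ from below. If $E<0$, then $|\Delta|\le2\mu/|E|$. Finally $E'=g\cdot\Delta'$ and $\beta'=\mu^{-1}\Delta\times g$.

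b) The Runge-Lenz vector $\Lambda=\frac12\Delta'\times\beta-\Delta/|\Delta|$ satisfies $\Lambda'=\frac12g\times\beta+\frac12\Delta'\times\beta'$. As long as $|\Delta|\le2\rho$ and $(E,\beta)$ is near $(\frac12|v|^2,\beta_*)$, part a) gives $|E'|+|\beta'|+|\Lambda'|\le C$. During this time
\[
(|\Delta|^2)''=4E+4\mu|\Delta|^{-1}+2\Delta\cdot g\ge|v|^2 .
\]
By a continuity argument $|\Delta|$ reaches $2\rho$ after a time $O(\rho)$, and $E,\beta,\Lambda$ change by $o(1)$. At that moment $|\Delta'|=|v|+o(1)$. Also $\Delta/|\Delta|=\Delta'/|v|+o(1)$, because $\Delta\cdot\Delta'\ge0$ and $\Delta\times\Delta'=o(\rho)$. Comparing the first and the last value of $\Lambda$ gives
\[
\tfrac12\Delta'\times\beta_*-\Delta'/|v|=\tfrac12v\times\beta_*+v/|v|+o(1).
\]
The left side is an invertible linear function of $\Delta'$, and $u_v(\beta_*)$ solves the equation without the error term.
\end{proof}

We turn to the route of the projectile. The \emph{turning angle} of a polygon at a vertex is the angle between the direction of the incoming edge and that of the outgoing edge. A \emph{tour} of a finite set is a closed polygon which has each point of the set as a vertex exactly once, has no other vertices, and whose turning angles are all less than $\frac\pi4$.

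\begin{lemma}\label{tour}
Let $\varrho$ be a continuous probability density on $\R^3$ with compact support, and let $\Omega=\{\varrho>0\}$. Let $K$ be a compact subset of $\Omega$, or let $K=\overline\Omega$ if $\Omega$ is of class $C^1$. Let $P_n\subset\R^3$ be finite sets whose normalized counting measures converge weakly to $\varrho$. Then for all large $n$ some set $P_n'$ with $P_n\cap K\subset P_n'\subset P_n$ has a tour.
\end{lemma}

\begin{proof}
Let $\alpha=\frac\pi{12}$, and let $\mathcal C(d)$ be the open cone of nonzero vectors whose angle with $d$ is less than $\alpha$. Put
\[
D(a,b)=\{x:\ x-a\in\mathcal C(b-a),\ b-x\in\mathcal C(b-a)\}.
\]
Every $x\in K$ lies in such an open set with $a,b\in\Omega$. This is clear for $x\in\Omega$. For a boundary point with inner unit normal $\nu$ and a unit tangent $e$, take $a,b=x+s(\mp e+\nu\tan\frac\alpha2)$ with small $s>0$.

Cover $K$ by finitely many of these sets, and join their segments $[a,b]$ to a closed polygon. At each vertex insert a small smooth loop in $\Omega$ which leaves the vertex in the incoming direction and returns to it in the outgoing direction. Replace the loops by fine inscribed polygons, and perturb the vertices slightly. We obtain a closed polygon with distinct vertices $a_1,\dots,a_J\in\Omega$ and turning angles less than $\alpha$, and compact sets $K_i\subset D(a_i,a_{i+1})$, possibly empty, whose union is $K$. Indices are taken modulo $J$.

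Write $\mathcal C_i=\mathcal C(a_{i+1}-a_i)$. Choose disjoint balls $B_i\subset\Omega$ about the points $a_i$, so small that
\begin{equation}\label{cones}
x-a,\quad b-x,\quad b-a\ \in\ \mathcal C_i\qquad\text{for all }a\in B_i,\ b\in B_{i+1},\ x\in K_i .
\end{equation}
There is $c>0$ such that for large $n$ we can reserve exactly $m=\lfloor c|P_n|\rfloor$ points of $P_n$ in each $B_i$. Assign each of the other points of $P_n\cap K$ to one set $K_i$ which contains it.

On the points assigned to $K_i$, the relation $y-x\in\mathcal C_i$ is a strict partial order. We claim that its antichains have $o(|P_n|)$ elements. Divide space into cubes of side $h$, arranged in columns parallel to the axis of $\mathcal C_i$. Two incomparable points of one column differ in height by at most $\sqrt2h\cot\alpha$. So an antichain in the bounded set $K_i$ lies in a union of cubes of total volume at most $Ch$. Only finitely many cubes meet $K_i$. By weak convergence, every antichain therefore contains at most the fraction $Ch\|\varrho\|_\infty+o(1)$ of $P_n$. The claim follows, since $h$ is arbitrary.

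By Dilworth's theorem \cite{Dil}, a finite ordered set can be partitioned into as many chains as its largest antichain has elements. For large $n$ we can thus split the points assigned to $K_i$ into $m$ chains, some of them empty. Now go around the polygon $m$ times. In each round visit a new reserved point of $B_1$, then a new chain of $K_1$ in increasing order, then a new reserved point of $B_2$, and so on. At the end return to the starting point. By \eqref{cones}, two consecutive edges lie in the same cone or in consecutive cones. All turning angles are therefore less than $3\alpha=\frac\pi4$.
\end{proof}

Finally we describe the motion which the true solution will shadow.

\begin{definition}\label{billiard}
Let $x_0,\dots,x_{n+1}\in\R^3$, $n\ge2$, be distinct, and let finitely many further points be given. Put $d_m=x_{m+1}-x_m$ and $e_m=d_m/|d_m|$, and assume $e_{m-1}\cdot e_m>0$ for $1\le m\le n$. Define
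\[
v_0=e_0,\qquad v_m=(v_{m-1}\cdot e_m)e_m,\qquad \tau_0=0,\qquad \tau_{m+1}=\tau_m+|d_m|/|v_m| .
\]
The \emph{billiard motion} consists of the following bodies.
\begin{itemize}
\item The projectile leaves $x_m$ at the time $\tau_m$ with velocity $v_m$, for $0\le m\le n$. It keeps the velocity $v_n$ for ever.
\item The binary leaves $x_0$ at the time $0$ with the constant velocity $-\frac12v_0$.
\item For $1\le m\le n$, the $m$-th target rests at $x_m$ until $\tau_m$, and then moves with velocity $v_{m-1}-v_m$.
\item At each of the further points a body stays at rest.
\end{itemize}
The point $x_{n+1}$ carries no body. It only fixes the last direction.
\end{definition}

We call a family of points \emph{generic} if their coordinates are algebraically independent over $\mathbb Q$. Lebesgue almost every family is generic.

\begin{lemma}\label{generic}
Let the family of all points in Definition \ref{billiard} be generic. Then $e_{m-1}\cdot e_m<1$ for all $m$. The only meetings of two bodies are those of the projectile with the binary at the time $0$ and with the $m$-th target at the time $\tau_m$. After $\tau_n$ the moving bodies have nonzero and pairwise different velocities.
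\end{lemma}

\begin{proof}
A nonzero polynomial with integer coefficients does not vanish at a generic family. In particular no three of the points are collinear. After $\tau_m$ the projectile moves on the line $T_m=x_m+\R d_m$. The binary moves on $L_0=T_0$, and the $m$-th target on
\[
L_m=x_m+\R\big(|d_m|^2d_{m-1}-(d_{m-1}\cdot d_m)d_m\big).
\]
For $m\ge1$ this line is orthogonal to $T_m$, so it misses $x_{m+1}$. For $m\ge0$ it also misses the points $x_j$ with $j\ge m+2$ and the further points, because they do not enter its definition.

Let $\max(m+1,2)\le j\le n$. The lines $T_j$ and $L_j$ pass through $x_j\notin L_m$. When $x_{j+1}$ varies, the direction of each of them sweeps out an open set, while $L_m$ does not change. So the determinants which express coplanarity with $L_m$ are nonzero polynomials, and both lines are skew to $L_m$. Finally, $T_1$ and $L_1$ cross $L_0$ only at $x_1$, which the binary never reaches. All assertions follow.
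\end{proof}

\section{Proof of Theorems \ref{main} and \ref{jump}}

Both theorems follow from a deterministic statement.

\begin{proposition}\label{det}
For every $R_0>0$ there are $C$ and $N_0$, and for $N\ge N_0$ a Lebesgue null set $\mathcal N\subset\R^{6N}$, with the following property. Let $X\notin\mathcal N$ satisfy
\begin{equation}\label{sep}
|X_i|<R_0,\qquad |q_i-q_j|>N^{-7/10}\qquad\text{for all }i\ne j .
\end{equation}
Let $S$ be a set of labels with three distinguished elements, which we call $1,2,3$, and suppose that $\{q_i:i\in S\setminus\{2,3\}\}$ has a tour. Then for every $M>0$ there is a state $X'$ such that:
\begin{itemize}
\item[(i)] $X'_i=X_i$ for $i\ne2,3$, and $|X'_i-X_1|\le CN^{-1/12}$ for $i=2,3$. The mutual distances in $X'$ exceed $C^{-1}N^{-5/6}$.
\item[(ii)] The solution starting at $X'$ exists on $[0,2t_N]$. At the time $2t_N$ we have $|q_i|\ge M$ for $i\in S$, and $|(q_i,p_i)-X_i|\le CN^{-1/60}$ for $i\notin S$.
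\item[(iii)] If $S=\{1,\dots,N\}$, all solutions starting in a neighbourhood of $X'$ exist for $t\ge0$ and satisfy \eqref{escape}.
\end{itemize}
\end{proposition}

Two limits occur in the proof. Section \ref{collapse} requires $N$ to be large, and its constants are independent of $N$ and $V$. From Section \ref{ejection} on, $N$ and $X$ are fixed and $V\to\infty$.

\subsection{Controlling the collapse}\label{collapse}

The collapse described in Lemma \ref{three} is unstable, and the tidal field of the other particles does not become small as $V\to\infty$. We therefore solve a boundary value problem for the internal motion of the triple, coupled to an initial value problem for everything else. Put
\[
\ell=N^{-5/6},\qquad d=N^{-7/10},\qquad\text{so that}\qquad \ell^3=t_N^2/N,\qquad \ell/t_N=N^{-1/12},\qquad \ell\ll t_N\ll d .
\]
Among points with mutual distances at least $d/2$, the $m$-th nearest neighbour of a given point is at a distance at least $cdm^{1/3}$. If there are at most $N$ points and $r_j$ are these distances, then
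\begin{equation}\label{packing}
\frac{t_N}N\sum_jr_j^{-2}\le CN^{-1/60},\qquad \frac{t_N^2}N\sum_jr_j^{-3}\le CN^{-2/5}\ln N,\qquad \frac{t_N^3}N\sum_jr_j^{-4}\le CN^{-9/20}.
\end{equation}
We write $\varepsilon_N$ for quantities bounded by $CN^{-1/60}$.

\subsubsection{The fixed point problem}

Let $Y$ and $a$ be as in Lemma \ref{three}, and let $A=DF(a)$, acting on $\mathbb E$. Choose $\kappa\in(\frac23,1)$ which is not the real part of a root $z$ of $\det(z(z-1)-A)=0$, and put $\nu=\kappa-\frac23$. The operator
\[
\mathcal L=(\partial_\sigma+\kappa)(\partial_\sigma+\kappa-1)-A
\]
has no purely imaginary characteristic root. So it has a Green function $\mathcal G$ on $\R$ such that $\mathcal G$ and $\mathcal G'$ decay exponentially.

Let $\delta_0>0$ be small, depending only on $a$ and $\mathcal G$. Fix $T_*$ so large that $\big||t|^{-2/3}Y(t)-a\big|\le\delta_0$ for $t\le-T_*$. For large $V$, and $\mu$ as in \eqref{mu}, the function
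\[
Y^V(t)=\mu\,Y\big(V(t-t_N)/\mu\big)
\]
solves $\ddot Y^V=\frac1NF(Y^V)$. We consider it for $0\le t\le t_N-T_*\mu/V$. With $t_N-t=t_Ne^\sigma$ this interval becomes $\sigma_V\le\sigma\le0$, where $\sigma_V\to-\infty$ as $V\to\infty$. On it
\[
Y^V=\ell e^{2\sigma/3}a^V(\sigma),\qquad |a^V-a|\le\delta_0,\qquad |\dot Y^V(0)|\le C\ell/t_N .
\]
We include the case $V=\infty$, in which $a^V=a$ and $\sigma_V=-\infty$.

Given $O\in SO(3)$, we look for a solution of \eqref{Newton} in which the particles $i=1,2,3$ are at $\xi_1+y_i$, and the particles $j\ge4$ are at $\xi_j$. Here
\[
y=O\big(Y^V+\ell e^{\kappa\sigma}u(\sigma)\big)\in\mathbb E,\qquad \xi_j(t)=q_j+tp_j+t_N\zeta_j(t)\quad(j=1,4,\dots,N),
\]
and $(q_j,p_j)$ are the given data. The unknowns $(u,\zeta)$ range over the closed ball of radius $\delta_0$ for the norm
\[
\max\Big(\sup_\sigma(|u|+|u'|),\ \max_j\sup_t|\zeta_j|\Big).
\]
In this ball $|y|\le C\ell e^{2\sigma/3}$, and by \eqref{sep} the points $\xi_j(t)$ are $d/2$-separated.

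For $i=1,2,3$ let $g_i=\frac1N\sum_{j\ge4}f(\xi_1+y_i-\xi_j)$. Let $G_1=\frac13(g_1+g_2+g_3)$, and let $g^\circ=(g_i-G_1)_i\in\mathbb E$ be the tidal force. For $j\ge4$ let $G_j$ be the total force on particle $j$. Since $F$ is homogeneous of degree $-2$, the equation $\ddot y=\frac1NF(y)+g^\circ$ is equivalent to $\mathcal Lu=\mathcal R_1+\mathcal R_2$, where
\[
\mathcal R_1=e^{-\nu\sigma}\big(F(a^V+e^{\nu\sigma}u)-F(a^V)\big)-Au,\qquad
\mathcal R_2=t_N^2\ell^{-1}e^{(2-\kappa)\sigma}O^{-1}g^\circ .
\]
It is therefore enough to solve
\begin{equation}\label{fix}
\begin{aligned}
u&=\mathcal G*\big(\mathbf 1_{[\sigma_V,0]}(\mathcal R_1+\mathcal R_2)\big),\\
t_N\zeta_j(t)&=\int_0^t(t-s)G_j(s)\,ds-\mathbf 1_{\{j=1\}}\big(y_1(0)+t\dot y_1(0)\big),
\end{aligned}
\end{equation}
where $y_1(0)$ and $\dot y_1(0)$ are the values at $t=0$. The last term ensures that particle $1$ starts exactly at $X_1$.

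\subsubsection{Estimates for the fixed point}

The term $\mathcal R_1$ vanishes for $u=0$ and has Lipschitz constant at most $C\delta_0$ in $u$.

The tidal force is an average of differences of forces over distances $O(|y|)$. By the second bound in \eqref{packing}, $\mathcal R_2$ and its Lipschitz constants in $u$ and $O$ are at most $\varepsilon_N$. By the third bound, so is its Lipschitz constant in $\zeta$.

Consider the right side of the second equation in \eqref{fix}, divided by $t_N$. By the first two bounds in \eqref{packing} and by $\ell/t_N\le\varepsilon_N$, it is at most $\varepsilon_N$, and so are its Lipschitz constants in $u$, $\zeta$ and $O$.

For small $\delta_0$ and large $N$, \eqref{fix} is thus a contraction of the ball, uniformly in $V$ and $O$. Its fixed point gives a collision-free solution of \eqref{Newton}. The initial value $X'(V,O)$ of this solution depends continuously on $O$ and satisfies (i) of Proposition \ref{det}. The velocities $\dot\xi_j$ stay within $\varepsilon_N$ of $p_j$.

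For $V=\infty$ let $z_j(q,O)=\lim_{t\uparrow t_N}\xi_j(t)$. Here $q=(q_j)_{j\ne2,3}$, and the velocities are kept fixed. A change $\delta q$ of $q$ enters \eqref{fix} in the same way as the change $\delta q/t_N$ of $\zeta$. Hence, for nearby arguments and in the maximum norm,
\begin{equation}\label{lip}
|z-q|\le Ct_N,\qquad |\delta z-\delta q|\le\varepsilon_N\big(|\delta q|+t_N|\delta O|\big).
\end{equation}

Now fix $N$, and let $V\to\infty$ while the rotations converge. The fixed points and their first derivatives are bounded and equicontinuous, and $a^V\to a$ pointwise. By dominated convergence every limit point solves \eqref{fix} with $V=\infty$, and that solution is unique. Moreover the correction $\ell e^{\kappa\sigma}u$ is smaller than $Y^V$ by a factor $O(e^{\nu\sigma})$, and $e^{\nu\sigma_V}\to0$. So at the time $t_N-T_*\mu/V$ we have, uniformly in $O$,
\begin{equation}\label{inner}
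\xi_j=z_j(q,O)+o(1),\qquad y/\mu=OY(-T_*)+o(1),\qquad \dot y/V=O\dot Y(-T_*)+o(1).
\end{equation}

\subsubsection{The first target and the null set}

Fix finitely many closed caps on the unit sphere such that every ball of radius $\frac1{10}$ in the sphere lies in the interior of one of them. On each cap fix a smooth map $e\mapsto O(e)\in SO(3)$ with $O(e)\mathbf e=e$.

Let $j$ be the successor of $1$ on the tour. By \eqref{sep} and \eqref{lip}, the map
\[
e\mapsto\frac{z_j(q,O(e))-z_1(q,O(e))}{|z_j(q,O(e))-z_1(q,O(e))|}
\]
is a contraction of the ball of radius $\frac1{10}$ about $(q_j-q_1)/|q_j-q_1|$. Its fixed point $e_0(q)$ has local Lipschitz constant at most $C/d$. Since $t_N\ll d$, \eqref{lip} shows that $q\mapsto z(q,O(e_0(q)))$ is locally bi-Lipschitz. The preimage of the non-generic families under this map is therefore a null set, for every choice of the velocities. We let $\mathcal N\subset\R^{6N}$ be the union of the resulting null sets over the finitely many choices of the labels $1,2,3,j$ and of the cap.

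Let $X\notin\mathcal N$. We list the points $z_i(q,O(e_0))$, $i\in S\setminus\{2,3\}$, in the order of the tour as $x_0,\dots,x_n$, beginning with $i=1$. The points with $i\notin S$ are the further points of Definition \ref{billiard}. Choose $x_{n+1}$ close to $x_0$, so that the whole family is generic. As $|z-q|\le Ct_N\ll d$, all turning angles are less than $\frac\pi3$. So the billiard motion is defined, its first direction is $e_0$, and Lemma \ref{generic} applies to it.

\subsection{Controlling the ejection}\label{ejection}

From now on constants may depend on $N$ and $X$, and $o(1)$ refers to $V\to\infty$. We use the time $\tau=V(t-t_N)$, in which \eqref{Newton} reads
\[
q_i''=\mu\sum_{j\ne i}f(q_i-q_j).
\]
Velocities are taken with respect to $\tau$ unless stated otherwise. Particle $3$ is the projectile. The pair $\{1,2\}$ is the binary, and is regarded as one body at its centre of mass. Its quantities $E$ and $\beta$ are those of Lemma \ref{pair}.

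We say that the solution is \emph{$\varepsilon$-close} to a given motion at the time $\tau$ if three conditions hold: it exists up to $\tau$; the positions and velocities of all bodies at $\tau$ differ from those of the motion by at most $\varepsilon$; and $(E,|\beta|)$ differs from $(-\frac32,c_0)$ by at most $\varepsilon$.

Suppose that $(E,|\beta|)$ lies in $[-2,-1]\times[\frac12c_0,2c_0]$, and that all other bodies are at a distance at least $D$ from the binary, where $D/\mu$ is large. By Lemma \ref{pair}a), the binary has a diameter between $c\mu$ and $C\mu$. The tidal force on it is then at most $C\mu^2D^{-3}$, and hence
\begin{equation}\label{binary}
|E'|+|\beta'|\le C\mu^2D^{-3}.
\end{equation}

\subsubsection{The comparison motions}

Let $P_m$ be the orthogonal projection onto $e_m^\perp$, and let $B_m\subset e_m^\perp$ be the open disc about $0$ of a small radius $r_m$. For $h\in\overline B_m$ we define a motion $\Gamma_m(h)$, in which all bodies move uniformly after $\tau_m$.

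For $m=0$ put $e=h+\sqrt{1-|h|^2}\,e_0$. The projectile and the binary leave $z_1(q,O(e))$ at the time $0$ with velocities $e$ and $-\frac12e$. The other bodies rest at the points $z_j(q,O(e))$.

For $1\le m\le n$ consider the map
\[
v_m^+(\beta)=\tfrac12\big(v_{m-1}+u_{v_{m-1}}(\beta)\big),\qquad \beta\in e_{m-1}^\perp\setminus\{0\}.
\]
It is a diffeomorphism onto the sphere with diameter $[0,v_{m-1}]$, with the two ends of this diameter removed. Since $0<e_{m-1}\cdot e_m<1$, the line $\R e_m$ crosses this punctured sphere transversally at $v_m$. Let $\beta_m$ be the point with $v_m^+(\beta_m)=v_m$. For small $r_m$, the map $H_m=P_mv_m^+$ is then a diffeomorphism from the closure of a neighbourhood $W_m$ of $\beta_m$ onto $\overline B_m$, and $H_m(\beta_m)=0$.

The motion $\Gamma_m(h)$ agrees with the billiard motion up to $\tau_m$. Afterwards the projectile has the velocity $v_m^+(H_m^{-1}h)$, the $m$-th target has the velocity $v_{m-1}-v_m^+(H_m^{-1}h)$, and the other velocities do not change.

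In both cases $h$ is the component of the new velocity of the projectile orthogonal to $e_m$.

Fix $\tau_*>0$ with $3\tau_*<\min_m(\tau_{m+1}-\tau_m)$. By Lemma \ref{generic} we can choose the radii $r_m$, independently of $V$, so small that the following holds for all $h\in\overline B_m$.
\begin{itemize}
\item On $[\tau_m,\tau_m+\tau_*]$ all distances in $\Gamma_m(h)$ are at least $c$, except that of the two bodies which separate at $\tau_m$.
\item If $m<n$, the projectile comes closest to the target $m+1$ after the time $\tau_m+2\tau_*$. From $\tau_m+\tau_*$ until then, all other distances are at least $c$.
\end{itemize}

\subsubsection{The departure of the projectile}

For $\eta\in\overline B_0$ put $e=\eta+\sqrt{1-|\eta|^2}\,e_0$. By the \emph{solution with parameter $\eta$} we mean the solution starting at $X'(V,O(e))$.

\begin{lemma}\label{start}
At the time $\tau_*$ the solution with parameter $\eta$ is $o(1)$-close to $\Gamma_0(\eta)$, uniformly in $\eta\in\overline B_0$.
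\end{lemma}

\begin{proof}
As long as the particles $j\ge4$ keep a distance $c$ from each other and from the triple, they and the centre of mass of the triple have velocities and accelerations $o(1)$. So they stay within $o(1)$ of the points $z_j(q,O(e))$.

As a function of $\tau/\mu$, the configuration $y/\mu$ solves the three-body problem up to a force which is $O(\mu^3)$ on bounded sets. By \eqref{inner} and continuous dependence, it follows $O(e)Y$ on $[-T_*,T]$ with an error $o(1)$, for every fixed $T$. Let $\varepsilon>0$ be small. By Lemma \ref{three}, the following holds at $\tau=T\mu$ if first $T$ and then $V$ is large. The velocities of the projectile and of the binary are within $\varepsilon$ of $e$ and $-\frac12e$. Their relative position is within $\varepsilon\tau$ of $\frac32\tau e$. The pair $(E,|\beta|)$ is within $\varepsilon$ of $(-\frac32,c_0)$.

Suppose that on a subinterval of $[T\mu,\tau_*]$ starting at $T\mu$ the projectile is at a distance at least $\tau$ from the binary, the other distances are at least $c$, and \eqref{binary} applies. Then on this subinterval the two velocities and $(E,\beta)$ change by at most
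\[
C\int_{T\mu}^{\tau_*}\Big(\frac\mu{\tau^2}+\frac{\mu^2}{\tau^3}+\mu\Big)d\tau\le\frac CT+C\mu .
\]
For large $T$ and $V$ this is less than $\varepsilon$, and the assumed bounds improve. By continuity they hold up to $\tau_*$. As $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Controlling the encounters}

The true solution depends on $\eta$ in an extremely sensitive way. We avoid all estimates of derivatives and keep track only of Brouwer's degree. The planes $e_m^\perp$ are oriented arbitrarily.

\begin{lemma}\label{chain}
Let $0\le m\le n$. For all large $V$ there are an open set $U_m\subset B_0$ and a continuous map $h_m:\overline U_m\to\overline B_m$ such that
\begin{itemize}
\item[(i)] $|h_m|=r_m$ on $\partial U_m$, and $\deg(h_m,U_m,0)\ne0$;
\item[(ii)] at the time $\tau_m+\tau_*$ the solution with parameter $\eta$ is $o(1)$-close to $\Gamma_m(h_m(\eta))$, uniformly in $\eta\in\overline U_m$.
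\end{itemize}
\end{lemma}

\begin{proof}
For $m=0$ take $U_0=B_0$ and $h_0(\eta)=\eta$, and use Lemma \ref{start}. Assume the statement for some $m<n$. Let $\varepsilon_V\to0$ be the error in (ii), and put $\rho=(\varepsilon_V+\mu)^{1/4}$. Let $\Delta$ be the position of the projectile relative to the target $m+1$.

\emph{The flight.} Let $\hat\tau(\eta)$ be the time at which, in $\Gamma_m(h_m(\eta))$, the projectile has still to travel the length $\rho$ to the point of closest approach. Consider the interval $[\tau_m+\tau_*,\hat\tau]$. As long as the true positions are within $\rho/4$ of those of $\Gamma_m(h_m(\eta))$, all bodies have accelerations at most $C\mu/\rho^2\le C\rho^2$, and \eqref{binary} applies with $D\ge c$. So the solution exists up to $\hat\tau$ and is $C\rho^2$-close to $\Gamma_m(h_m(\eta))$ at that time. The function
\[
b(\eta)=P_m(\Delta\times\Delta')\big|_{\tau=\hat\tau(\eta)}
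\]
is thus defined and continuous on $\overline U_m$.

In the motion $\Gamma_m(h)$ the vector $\Delta\times\Delta'$ is constant after $\tau_m$. For $m\ge1$ it equals $-d_m\times h$. For $m=0$ it differs from $-d_0\times h$ by at most $Ct_N|h|\le\frac12|d_0||h|$, with the $N$-independent constant coming from \eqref{lip}. In both cases
\begin{equation}\label{aim}
|b+d_m\times h_m|\le\tfrac12|d_m||h_m|+o(1)\qquad\text{on }\overline U_m .
\end{equation}

\emph{The new parameter set.} The map $h\mapsto-d_m\times h$ is a rotation of $e_m^\perp$, multiplied by $|d_m|$. By (i) and \eqref{aim}, we have $|b|\ge\frac14|d_m|r_m$ on $\partial U_m$, and $\deg(b,U_m,0)=\deg(h_m,U_m,0)$. Define
\[
U_{m+1}=\{\eta\in U_m:\ b(\eta)/\mu\in W_{m+1}\},\qquad h_{m+1}=H_{m+1}(b/\mu).
\]
On $\overline U_{m+1}$ we have $|b|\le C\mu$, so $\overline U_{m+1}\subset U_m$ for large $V$. Hence $b/\mu$ maps $\partial U_{m+1}$ into $\partial W_{m+1}$, and $|h_{m+1}|=r_{m+1}$ there. By excision, and because the degree is locally constant in the value,
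\[
\deg(b,U_{m+1},\mu\beta_{m+1})=\deg(b,U_m,\mu\beta_{m+1})=\deg(b,U_m,0)\ne0 .
\]
Composition with the diffeomorphism $H_{m+1}(\cdot/\mu)$ changes at most the sign. This proves (i) for $m+1$.

\emph{The encounter.} Let $\eta\in\overline U_{m+1}$. Then \eqref{aim} forces $h_m(\eta)=o(1)$. So $\hat\tau=\tau_{m+1}+o(1)$, and at the time $\hat\tau$ all positions and velocities are within $o(1)$ of those which the billiard motion has just before $\tau_{m+1}$. In particular $\Delta'=v_m+o(1)$. As $\Delta\times\Delta'$ is orthogonal to $\Delta'$, it follows that
\[
\mu^{-1}\Delta\times\Delta'=b/\mu+o(1).
\]
In particular the component of $\Delta$ orthogonal to $\Delta'$ is $O(\mu)$. Together with the definition of $\hat\tau$ this gives $\Delta=-\rho e_m+o(\rho)$.

During a time $O(\rho)$ all other bodies stay at a distance at least $c$ from the pair and from each other. Their tidal force on the pair is therefore at most $C\mu|\Delta|$, and Lemma \ref{pair}b) applies with $v=v_m$ and $\beta_*=b/\mu\in\overline W_{m+1}$. The centre of mass of the pair keeps the velocity $\frac12v_m+o(1)$. When the pair reaches the distance $2\rho$, the projectile and the target thus have the velocities
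\[
v_{m+1}^+(b/\mu)+o(1)\qquad\text{and}\qquad v_m-v_{m+1}^+(b/\mu)+o(1),
\]
and $\Delta$ is parallel to $\Delta'$ up to an angle $o(1)$. Up to the errors, these are the velocities of $\Gamma_{m+1}(h_{m+1}(\eta))$.

From then until $\tau_{m+1}+\tau_*$, another continuity argument shows that the pair keeps separating and that all other distances stay above $c$. Indeed, as long as this is so, all accelerations are $O(\mu/\rho^2)=o(1)$, and \eqref{binary} applies with $D\ge c$. This proves (ii) for $m+1$.
\end{proof}

\subsection{Conclusion}

\subsubsection{Proof of Proposition \ref{det}}

By Lemma \ref{chain} there is, for every large $V$, a parameter $\eta\in U_n$ with $h_n(\eta)=0$. Let $X'$ be the initial value of the corresponding solution. Assertion (i) was proved in Section \ref{collapse}. At the time $\tau_n+\tau_*$ the solution is $o(1)$-close to the billiard motion. By Lemma \ref{generic}, in the billiard motion every moving body is at a distance at least $c(1+\tau)$ from every other body for all $\tau\ge\tau_n+\tau_*$.

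Let first $S=\{1,\dots,N\}$, so that all bodies move. As long as the true distances are at least $\frac c2(1+\tau)$ and \eqref{binary} applies, the velocities and $(E,\beta)$ change in total by at most
\[
C\mu\int_0^\infty(1+\tau)^{-2}d\tau=C\mu .
\]
So the positions differ from those of the billiard motion by $o(1)(1+\tau)$, and the assumed bounds improve. Hence they hold for all times, and the solution is global. The final velocities are nonzero, so $|q_i|\ge c\tau-C$ for every $i$. For $t\ge2t_N$ we have $\tau\ge Vt/2$, and \eqref{escape} follows for large $V$.

This argument needs only that the solution is $\varepsilon$-close to the billiard motion at $\tau_n+\tau_*$, for one small fixed $\varepsilon$. For fixed large $V$ this remains true for all initial data near $X'$. This proves (iii).

For general $S$ we use the same argument up to the time $2t_N$, and have to control the particles $i\notin S$ as well. For these we use the original time $t$. As long as their velocities are bounded by $R_0+1$, they stay $d/2$-separated and remain in a bounded set.

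On a bounded interval of $\tau$ they move by $o(1)$, and for large $\tau$ the moving bodies are far outside that bounded set. So their distances from the moving bodies are at least $c(1+\tau)$ throughout. The total impulse which they receive from the moving bodies is then $O(1/V)$. By \eqref{packing}, the impulse which they receive from the other particles is at most $CN^{-1/60}$, with $C$ independent of $N$. The bound on their velocities therefore persists, and (ii) follows for large $V$. \qed

\subsubsection{Proof of Theorem \ref{main}}

Choose $R_0$ such that $|X_i|<R_0$ on the support of $k_0$. As $\tilde k_0$ is bounded, \eqref{sep} fails with probability at most $CN^2N^{-21/10}\to0$. Also $\PP(\mathcal N)=0$.

By the pigeonhole principle there are three particles whose distances in phase space are at most $CN^{-1/6}$. We call them $1,2,3$. Realize the samples for all $N$ as the initial segments of one independent sequence. Almost surely the empirical measure of the positions converges weakly to $\tilde k_0$, and deleting two points does not affect this. By Lemma \ref{tour}, with $K$ the closure of $\{\tilde k_0>0\}$, the set $\{q_i:i\ne2,3\}$ has a tour with probability tending to one.

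Let $\mathcal A_N$ be the event that $X\notin\mathcal N$, that \eqref{sep} holds and that this tour exists. On $\mathcal A_N$ we apply Proposition \ref{det} with $S=\{1,\dots,N\}$. For $i=2,3$ we get $|X_i'-X_i|\le CN^{-1/12}+CN^{-1/6}$, which completes the proof. \qed

\subsubsection{Proof of Theorem \ref{jump}}

We may assume $\bar k\ne k_0$, since otherwise we can replace $\bar k$ by a slightly smaller multiple of itself and decrease $\delta$. Mark the particles independently, particle $i$ with probability $1-\bar k(X_i)/k_0(X_i)$. Almost surely the measure $\frac1N\sum\delta_{X_i}$, summed over the unmarked particles, converges weakly to $\bar k$. The normalized counting measure of the marked positions converges to the continuous probability density $\varrho$ proportional to $\int(k_0-\bar k)\,dp$.

Choose a compact set $K\subset\{\varrho>0\}$ with $\int_K\varrho>\max(\frac12,1-\frac\delta4)$. Among the marked particles with positions in $K$, choose three whose distances in phase space are at most $CN^{-1/6}$, and call them $1,2,3$. Apply Lemma \ref{tour} to the marked positions other than $q_2$ and $q_3$. Let $S$ consist of $2$, $3$ and the labels on the tour.

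With probability tending to one this construction succeeds, $X$ satisfies the hypotheses of Proposition \ref{det}, and
\[
d_{BL}\Big(\frac1N\sum_{i\notin S}\delta_{X_i},\ \bar k\Big)\le\frac\delta2 .
\]
Let $\mathcal A_N$ be the set of all $X$ for which this is so for at least one marking. The theorem now follows from (i) and (ii) of Proposition \ref{det}. \qed

\section{Molecular chaos}\label{chaos}

Symmetric laws $F_N$ on $\R^{6N}$ are called \emph{$k_0$-chaotic} if for every fixed $m$ the $m$-particle marginal $F_N^{(m)}$ converges weakly to $k_0^{\otimes m}$. Chaos \emph{propagates} if the evolved laws $F_N(t)$ are then $k_t$-chaotic. We show that this fails under a much stronger assumption on the initial laws.

\begin{corollary}
Let $k_0$ be as in Theorem \ref{main}. For large $N$ there are symmetric probability densities $F_N$ on $\R^{6N}$ with the following properties.
\begin{itemize}
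\item[(i)] Almost surely all initial positions and velocities are bounded by a constant independent of $N$, and the solution of \eqref{Newton} exists for all $t\ge0$.
\item[(ii)] Uniformly in $1\le m\le N$,
\[
\sup_{B\subset\R^{6m}\text{ Borel}}\big|F_N^{(m)}(B)-k_0^{\otimes m}(B)\big|\le\frac{2m}N+o(1).
\]
\item[(iii)] The initial kinetic energy $\frac1{2N}\sum_i|p_i|^2$ and the initial potential energy $-\frac1{N^2}\sum_{i<j}|q_i-q_j|^{-1}$ converge in probability to those of $k_0$.
\item[(iv)] For all $t\ge2t_N$, the marginal $F_N^{(1)}(t)$ gives no mass to $\{|q|<N\}$.
\end{itemize}
In particular the laws $F_N$ are $k_0$-chaotic, while for no $t>0$ are the laws $F_N(t)$ chaotic with respect to any probability measure.
\end{corollary}

\begin{proof}
Let $C$ be the constant of Theorem \ref{main}. Consider the states whose mutual distances exceed $C^{-1}N^{-5/6}$ and whose solutions exist for $t\geq0$ and satisfy \eqref{escape} with $M=N$. Let $\mathcal E_N$ be the interior of this set.

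Draw $X$ from $\PP$ conditioned on $\mathcal A_N$. For a pair of labels, the $CN^{-1/12}$-modifications of $X$ at this pair which lie in $\mathcal E_N$ form a bounded open subset of $\R^{12}$. By Theorem \ref{main} it is nonempty for some pair. Take the first such pair in lexicographic order, and draw $X'$ uniformly from its set. Finally apply an independent uniform permutation of the labels. The resulting law $F_N$ is symmetric and absolutely continuous, and it satisfies (i) and (iv).

After the permutation, the first $m$ particles include a modified one with probability at most $2m/N$. The conditioning changes probabilities by at most $1-\PP(\mathcal A_N)=o(1)$. This gives (ii).

The modification changes the kinetic energy by $O(N^{-1})$. It affects at most $2N$ terms of the potential energy, each of which is at most $CN^{-2}N^{5/6}$ before and after the change. So (iii) follows from the law of large numbers for the independent sample.
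\end{proof}

We obtain no bound on the relative entropy of $F_N$ with respect to $k_0^{\otimes N}$. Whether Newtonian gravity propagates chaos from initial laws of relative entropy $o(N)$ is therefore not decided here.

\end{document}
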